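\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TW}{F_{\mathrm{TW}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Large gap asymptotics of higher-order Tracy-Widom distributions in the full parameter space}
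\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fredholm determinant of the $\mathrm{P_I^{2k}}$ kernel on $(s,\infty)$ as a function of $s$ and of all the parameters $x,t_1,\dots,t_{2k-1}$. Dai, Long, Xu, Yao and Zhang found the multiplicative constant in its large gap asymptotics when the $t_j$ vanish. We find it for all $t_j$ and prove an expansion to all orders, with a sharp error bound that is uniform over the one-cut region. We then remove the one-cut hypothesis. Up to a null set, the parameter space splits into $2k+2$ phases. In each of them we obtain the asymptotics in terms of a Riemann theta function, including the constant. Applications include a uniform description of the transition to the Tracy-Widom law and the asymptotics of the $\mathrm{P_I^{2k}}$ tau function in almost every direction.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

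Consider $n\times n$ Hermitian matrices $H$ with density proportional to $e^{-n\tr V(H)}$, where $V$ is real analytic and confining. For generic $V$ the limiting eigenvalue density has a square root zero at the right end of its support. The rescaled largest eigenvalue then converges to the Tracy-Widom law $\TW(s)$, the Fredholm determinant of the Airy kernel on $(s,\infty)$. As $s\to-\infty$,
\begin{equation}\label{TW}
\log\TW(s)=\frac{s^3}{12}-\frac18\log|s|+\chi+\Boh(|s|^{-3/2}),\qquad \chi=\frac{\log2}{24}+\zeta'(-1).
\end{equation}
The value of $\chi$ was predicted in \cite{TW} and established in \cite{BBD,DIK}.

For special potentials the density vanishes to order $2k+\frac12$ with $k\ge1$. The Airy kernel is then replaced by a kernel $K^{(k)}$ attached to the equation $\mathrm{P_I^{2k}}$ of the Painlev\'e I hierarchy; see \cite{CV} for $k=1$ and \cite{DDL} for general $k$. It depends on real parameters $x$ and $t=(t_1,\dots,t_{2k-1})$, and its definition is recalled in Section \ref{sec:RH}. Our object is
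\[
F(s;x,t)=\log\det\big(I-K^{(k)}|_{L^2(s,\infty)}\big).
\]

Claeys, Its and Krasovsky \cite{CIK} found the asymptotics of $F$ as $s\to-\infty$ with $(x,t)$ fixed, up to an additive constant. Dai, Long, Xu, Yao and Zhang \cite[Theorem 1.1]{DLXYZ} expressed this constant, for $t=0$, through an integral of the $\mathrm{P_I^{2k}}$ Hamiltonian $h$. Their formula holds with error $\Boh(|s|^{-\min\{1/6,2\epsilon\}})$ in the range
\begin{equation}\label{range}
-c_1|s|^{2k+1}\le x\le\alpha_k|s|^{2k+1}-c_2|s|^{2k/3+\epsilon},\qquad \alpha_k=4^{-2k}\tbinom{4k+2}{2k+1}.
\end{equation}
For $k=1$ they also state a version with bounded $t_1$ and error $o(1)$. The same integral, again with $t=0$, has since appeared in the asymptotics of Hankel determinants \cite{DDL}. We know of no asymptotic formula for $F$ in which $t$ grows with $s$. When $x$ and $t$ are both large, Claeys found elliptic asymptotics for the Painlev\'e transcendent itself if $k=1$ \cite{C10}, and predicted hyperelliptic ones for larger $k$ \cite[Remark 1.4]{C12}.

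In this paper we allow arbitrary $t$, bounded or not, and we obtain the optimal error and the optimal range of $x$.

\subsection{Main results}

Put $m=2k+1$ and $\bs=(s,x,t)\in\R^m$. The parameters enter the kernel through
\[
\theta(\zeta)=\frac4{4k+3}\zeta^{m+\frac12}+\sum_{j=1}^{2k-1}\frac{4t_j}{2j+1}\zeta^{j+\frac12}+x\zeta^{\frac12}.
\]
Define the polynomial
\[
P(u)=\alpha_ku^m+4\sum_{j=1}^{2k-1}\binom{2j}{j}t_j\Big(\frac u4\Big)^j+x .
\]
The binomial series gives $\theta(s+z)=g(z)+\frac12z^{-1/2}\int_0^sP+\Boh(z^{-3/2})$ as $z\to\infty$, where
\begin{equation}\label{g}
g(z)=\sum_{n=0}^ma_nz^{n+\frac12},\qquad a_n=\frac{2^nP^{(n)}(s)}{(2n+1)!!}.
\end{equation}
The coefficient $a_m$ is constant and $a_{m-1}=2s$, so $a_0,\dots,a_{m-1}$ are global coordinates on $\R^m$. Set
\begin{equation}\label{psi}
\psi(w)=-\sum_{n=0}^m(2n+1)a_n(-w^2)^n=-P(s)+w^2\int_0^1\frac{P'(s-w^2y)}{\sqrt{1-y}}\,dy .
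\end{equation}
The \emph{one-cut region} is the set of $\bs$ for which $\psi>0$ on $\R$. In this region let $\ell(u)$ be the distance from $u\in\R$ to the complex zeros of $\psi$, and put
\[
\Lambda(u)=\psi(u)\ell(u),\qquad \Lambda_*=\min_{u\in\R}\Lambda(u).
\]
Finally, for fixed $t$ and large $|x|$ the polynomial $P$ has a unique real zero $s_0$, and we set
\[
\cC_0(x,t)=-\frac14\int_0^{s_0}P(u)^2du+\frac1{24}\log P'(s_0).
\]

\begin{theorem}\label{thm:1}
Let $k\ge1$. For all real $x,t$, the two limits
\begin{equation}\label{C}
\cC(x,t)=\lim_{y\to\pm\infty}\Big(\cC_0(y,t)-\int_x^yh(u,t)\,du\Big)
\end{equation}
exist and coincide. For every $n\ge0$ there is a constant $C$, depending only on $k$ and $n$, such that
\begin{equation}\label{main1}
\bigg|F-\Big(\frac14\int_0^sP(u)^2du-\frac18\log|P(s)|+\cC(x,t)+\chi+\sum_{j=1}^nW_j\Big)\bigg|\le C\Lambda_*^{-2n-2}
\end{equation}
at every point of the one-cut region with $\Lambda_*\ge C$. Here
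\[
W_1=-\frac{3P'(s)}{64P(s)^3},\qquad W_2=\frac{63P'(s)^2}{256P(s)^6}-\frac{15P''(s)}{256P(s)^5}.
\]
In general $W_j$ is a linear combination, with coefficients independent of $k$, of the monomials $P^{(n_1)}\cdots P^{(n_l)}/P^{2j+l}$ evaluated at $s$, where $n_i\ge1$ and $\sum n_i=j$. With $W_0=-\frac18\log|P(s)|$, the coefficients are determined by requiring that $W=\sum_{j\ge0}W_j$ formally solve
\begin{equation}\label{PDE}
2\,\cU\cU_{xx}-\cU_x^2+8\,\cU^2W_{xx}=0,\qquad \cU=P(s)+2W_{xs}.
\end{equation}
\end{theorem}

The equality of the two limits in \eqref{C} extends the total integral formula of \cite{DL} and \cite[Corollary 1.3]{DLXYZ} to all $k$ and $t$. For bounded $t$ the hypothesis of the theorem takes a simple form.

\begin{corollary}\label{cor:1}
Let $t$ range over a bounded set, and put $\varepsilon=(1+|s|+|x|^{1/m})^{2k}/|P(s)|^3$. Then \eqref{main1} holds with error $\Boh(\varepsilon^{n+1})$ whenever $P(s)<0$ and $\varepsilon$ is small enough.
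\end{corollary}

For $t=0$ and $n=0$ the main terms are those of \cite[Theorem 1.1]{DLXYZ}. The error is now $\Boh(|s|^{-3\epsilon})$ in the range \eqref{range}, and no lower bound on $x$ is needed. For fixed $(x,t)$ the constant sought in \cite{CIK} is $\cC(x,t)+\chi-\frac18\log\alpha_k$, and the error in \eqref{main1} with $n=0$ is $\Boh(|s|^{-4k-3})$. This is optimal, because $W_1$ has exactly that order. The next corollary shows that $\varepsilon\to0$ cannot be weakened to $\varepsilon=\Boh(1)$. It extends \cite[Corollary 1.4]{DLXYZ} across the critical curve $P(s)=0$.

\begin{corollary}\label{cor:2}
Fix $t$, and define the real number $\sigma$ by $\sigma^3=3\int_{s_0}^sP^2$. As $x\to\pm\infty$, uniformly for $s\in\R$,
\[
F=\log\TW(\sigma)-\frac18\mathbf 1_{\{s<s_0\}}\log\frac{P(s)}{\sigma P'(s_0)^{1/3}}+o(1).
\]
\end{corollary}

We now drop the condition $\psi>0$ and let all the parameters grow at their natural rates. For $\lambda>0$ put
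\[
\lambda\cdot\bs=(\lambda s,\lambda^mx,\lambda^{m-1}t_1,\dots,\lambda^2t_{2k-1}),\qquad N=\lambda^{(4k+3)/2}.
\]
Take points $e_{2p}<\dots<e_1<e_0\le0$. They define gaps $\gamma_j=(e_{2j},e_{2j-1})$, $1\le j\le p$, and a union of bands $\Sigma=(-\infty,e_0]\setminus\bigcup_j\gamma_j$. A \emph{configuration} of genus $p$ is a function $G(z)=\int_{e_0}^zG'$ on $\mathbb C\setminus(-\infty,e_0]$ with
\begin{equation}\label{G}
G'(z)=A(z)(z-e_0)^{\mp\frac12}\prod_{i=1}^{2p}(z-e_i)^{\frac12},\qquad \int_{\gamma_j}G'=0\quad(1\le j\le p),
\end{equation}
where $A$ is a real polynomial and $G'\sim2z^{m-1/2}$ at infinity. We take the upper sign if $e_0=0$ (\emph{hard} type) and the lower sign if $e_0<0$ (\emph{soft} type). The configuration \emph{belongs to} the unique $\bs$ for which $G-g=\Boh(z^{-1/2})$. It is \emph{admissible} if
\[
\rho:=\pi^{-1}\Im G'_+\ge0\ \text{ on }\Sigma,\qquad \Re G\ge0\ \text{ on }(-\infty,0].
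\]
It is \emph{regular} if, in addition, $A\ne0$ on $\Sigma$ and $\Re G>0$ on $(-\infty,0]\setminus\Sigma$. A \emph{phase} is the set of all $\bs$ that have a regular configuration of given genus and type. The hard phase of genus $0$ is the one-cut region, and there $G=g$.

To a regular configuration we attach
\[
\cE=\frac1{2\pi}\int_{\mathbb C}|G'-g'|^2d^2z,\qquad \Omega_j=\int_{e_{2j-1}}^{e_0}\rho,\qquad \mu_i=\lim_{z\to e_i}\frac{|G'(z)|}{|z-e_i|^{1/2}},
\]
except that $\mu_0=\lim_{z\to0}2|z|^{1/2}|G'(z)|$ in the hard case. Let $\bu'_l$, $1\le l\le p$, be the quotient of a polynomial of degree less than $p$ by $\prod_{i=0}^{2p}(z-e_i)^{1/2}$, normalized by $2\int_{\gamma_j}\bu'_l=\delta_{jl}$. The period matrix and the theta function are
\[
\tau_{jl}=2\int_{\Sigma\cap[e_{2j-1},e_0]}\bu'_{l,+},\qquad
\Theta(\xi)=\sum_{n\in\mathbb Z^p}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot\xi}.
\]
The matrix $-i\tau$ is real and positive definite, so $\Theta>0$ on $\R^p$. If $p=0$, then $\Theta=1$. Put
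\begin{align}
\cT&=\log\frac{\Theta(\Omega)}{\Theta(0)}+\frac18\sum_{0\le i<j\le2p}(-1)^{i+j}\log(e_i-e_j),\label{T}\\
\cF&=-\cE+\cT-\frac1{24}\sum_{i=1}^{2p}\log\mu_i+p\Big(\frac{\log2}4+\zeta'(-1)\Big)+
\begin{cases}\chi-\frac18\log\mu_0&\text{(hard)},\\[2pt] -\frac1{24}\log\mu_0&\text{(soft)}.\end{cases}\label{cF}
\end{align}

\begin{theorem}\label{thm:2}
\emph{(a)} There are exactly $2k+2$ phases, one of each type for each genus $0\le p\le k$. They are disjoint, open, connected and invariant under $\bs\mapsto\lambda\cdot\bs$. The complement of their union in $\R^{2k+1}$ has Lebesgue measure zero.

\emph{(b)} Let $\bs$ range over a compact subset of a phase. As $\lambda\to\infty$,
\begin{equation}\label{main2}
F=\frac14\int_0^sP(u)^2du+\cC(x,t)+\cF+\Boh(N^{-1})
\end{equation}
uniformly, where every term is evaluated at $\lambda\cdot\bs$.
\end{theorem}

We have $\cE(\lambda\cdot\bs)=N^2\cE(\bs)$, and $\cE>0$ in every phase except the one-cut region. Thus \eqref{main1} fails by an amount of order $N^2$ in all the other phases, and the hypothesis $\psi>0$ in Theorem \ref{thm:1} is the right one. We do not describe the exceptional null set of directions, apart from what Theorem \ref{thm:1} and Corollary \ref{cor:2} give.

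Since $\partial_x\cC=h$, the function $e^{-\cC}$ is a tau function of $\mathrm{P_I^{2k}}$. Our last result gives its asymptotics. Combined with \eqref{main2}, it yields a formula for $F$ free of Painlev\'e transcendents in almost every direction.

\begin{corollary}\label{cor:3}
For almost every $(x,t)$ there is an $s$ such that $\bs$ lies in a soft phase and $G'>0$ on $[0,\infty)$. For any such $\bs$ we have $\cC=-\frac14\int_0^sP^2-\cF+\Boh(N^{-1})$ at $\lambda\cdot\bs$.
\end{corollary}

\subsection{Strategy of the proof}

The idea of integrating in $x$ and importing $\chi$ from \eqref{TW} is taken from \cite{DLXYZ}. We integrate all the way to $x=-\infty$. This only adds a positive constant to $\psi$, so the path stays in the one-cut region whatever $t$ is. The lenses are adapted to the local scale $\ell$, which makes the estimates independent of all parameters. They then apply at a large fixed value of the Tracy-Widom variable, and this determines the constant, as in \cite{DIK}.

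For Theorem \ref{thm:2} we compute the full differential of $F-\cC$. This proves \eqref{main2} up to one unknown number in each phase. We find that number by closing all the gaps along a curve on which $\Omega$ is constant. Each closing gap contributes a factor $\TW$, a mechanism discovered by Bleher and Its \cite{BI} in the quartic matrix model.

Formula \eqref{cF} has the shape of the multi-cut asymptotics of Hankel determinants, found with an explicit constant for soft edges in \cite{CGM,CFWW}; see also \cite{BG}. Those results concern a fixed regular potential, and we do not use them. The function $e^{\cT}$ is the tau function of Kitaev and Korotkin \cite{KK}. Theorem \ref{thm:2}(a) is an analogue of the genericity theorem in \cite{KM}.

\paragraph{Organization of the paper}
Section \ref{sec:key} derives the results from five lemmas. Section \ref{sec:pre} sets up the Riemann-Hilbert (RH) problems and the differential identities. The lemmas are proved in Sections \ref{sec:one}--\ref{sec:tr}. Appendix \ref{app:model} lists the model problems, and Appendix \ref{app:phase} proves Theorem \ref{thm:2}(a).

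\paragraph{Notations}
Fractional powers are principal, and $\sigma_1,\sigma_3$ are Pauli matrices. We set
\[
M(z)=z^{-\sigma_3/4}M_0,\qquad M_0=\tfrac1{\sqrt2}\sm11{-1}1e^{-\pi i\sigma_3/4},\qquad \mathsf J=\sm01{-1}0 .
\]
Then $M_+=M_-\mathsf J$ on $(-\infty,0)$ and $M_0\sigma_3M_0^{-1}=-\sigma_1$. The letter $\mathsf L$ denotes any unipotent lower triangular matrix independent of $z$. We write $[f]$ for the coefficient of $z^{-1}$ in the expansion of $f$ at infinity, and $\delta$ for a derivative along a curve of parameters. Arcs run from left to right, and $\oint$ is counterclockwise. The letters $c,C$ denote positive constants.

\section{Key lemmas and proofs of the main results}\label{sec:key}

\begin{lemma}[Properties of $\Lambda$]\label{lem:L}
Statements (i) and (ii) hold in the one-cut region, with constants depending only on $k$.
\begin{enumerate}
\item[(i)] Replacing $x$ by $x-b$, $b\ge0$, replaces $\psi$ by $\psi+b$ and $\Lambda(u)$ by a number at least $c\Lambda(u)(1+b/\psi(u))$.
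\item[(ii)] $\int_\R\psi(u)\Lambda(u)^{-2}du\le C/\Lambda_*$.
\item[(iii)] Under the hypotheses of Corollary \ref{cor:1}, $\psi>0$ on $\R$ and $\Lambda_*^{-2}=\Boh(\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The one-cut region]\label{lem:one}
There are expressions $W_j$ as described in Theorem \ref{thm:1} such that, if $\psi>0$ and $\Lambda_*$ is large,
\[
\partial_xF=h+\frac12\int_0^sP+\sum_{j=0}^n\partial_xW_j+\Boh\Big(\frac{\Lambda(0)^{-2n-2}}{\psi(0)}+\int_\R\Lambda(u)^{-2n-4}du\Big),
\]
with constants depending only on $k$ and $n$. Moreover, $\partial_sF=\frac14P(s)^2+o(1)$ as $x\to-\infty$, locally uniformly in $(s,t)$.
\end{lemma}

\begin{lemma}[The Airy limit]\label{lem:Airy}
\emph{(i)} For fixed $t$, $F(s_0+\sigma P'(s_0)^{-2/3};x,t)\to\log\TW(\sigma)$ as $x\to\pm\infty$, uniformly for $\sigma$ bounded below.

\emph{(ii)} If $\bs$ lies in a soft phase and $G'>0$ on $[0,\infty)$, then $F(\lambda\cdot\bs)=\Boh(e^{-cN})$.
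\end{lemma}

\paragraph{Proof of Theorem \ref{thm:1}}
Put $\Xi=F-\frac14\int_0^sP^2-\int_0^xh-\sum_{j=0}^nW_j$. Suppose that $\psi>0$ and that $\Lambda_*$ is large. By Lemma \ref{lem:L}(i), Lemma \ref{lem:one} applies at $x-b$ for all $b\ge0$. Integrating first in $b$ and then using Lemma \ref{lem:L}(ii), we get
\[
\int_0^\infty|\partial_x\Xi(s;x-b,t)|\,db\le C\Lambda(0)^{-2n-2}+C\int_\R\psi(u)\Lambda(u)^{-2n-4}du\le C\Lambda_*^{-2n-2}.
\]
For any $(s,t)$, Lemma \ref{lem:L}(iii) shows that this applies once $-x$ is large. Hence $\Xi$ has a limit as $x\to-\infty$. The limit does not depend on $n$, and it does not depend on $s$ by the last claim of Lemma \ref{lem:one}. Call it $\Xi_\infty(t)$, and define $\cC=\int_0^xh+\Xi_\infty(t)-\chi$. Then \eqref{main1} holds with this $\cC$, and Corollary \ref{cor:1} follows from Lemma \ref{lem:L}(iii).

To obtain \eqref{C} we must show that $\cC-\cC_0\to0$ as $x\to\pm\infty$. Fix a large negative $\sigma$ and take $s=s_0+\sigma P'(s_0)^{-2/3}$. As $x\to\pm\infty$,
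\[
P(s)\sim\sigma P'(s_0)^{1/3},\qquad \frac14\int_{s_0}^sP^2\to\frac{\sigma^3}{12},\qquad \varepsilon\asymp|\sigma|^{-3}.
\]
Therefore \eqref{main1} gives
\[
F=\frac{\sigma^3}{12}-\frac18\log|\sigma|+\chi+(\cC-\cC_0)+\Boh(|\sigma|^{-3})+o(1).
\]
By Lemma \ref{lem:Airy}(i) and \eqref{TW}, $\limsup|\cC-\cC_0|=\Boh(|\sigma|^{-3/2})$. Now let $\sigma\to-\infty$. \qed

\paragraph{Proof of Corollary \ref{cor:2}}
On compact sets, $\sigma$ agrees asymptotically with the variable of Lemma \ref{lem:Airy}(i), and both variables increase with $s$. So that lemma proves the claim for $\sigma\ge-L$, with $L$ fixed. For $\sigma\le-L$ we have $|P(s)|\asymp(s_0-s)(|s|+|s_0|)^{2k}$, hence $\varepsilon=\Boh(L^{-3})$. Corollary \ref{cor:1}, the relation $\cC-\cC_0\to0$ and \eqref{TW} then give the claim up to $\Boh(L^{-3/2})$. Let $L\to\infty$. \qed

\medskip
From now on we write
\[
W=F-\frac14\int_0^sP^2-\cC,\qquad \Delta=W-\cF .
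\]

\begin{lemma}[Variation inside a phase]\label{lem:reg}
Let $\bs_1$ and $\bs_2$ be joined by a smooth path of regular configurations. Then $\Delta(\lambda\cdot\bs_1)-\Delta(\lambda\cdot\bs_2)=\Boh(N^{-1})$, uniformly over paths of bounded length in a compact set.
\end{lemma}

Apply this to the paths $r\cdot\bs$, $1\le r\le2$, and sum over dyadic values of $\lambda$. It follows that
\begin{equation}\label{d}
\Delta(\lambda\cdot\bs)=d+\Boh(N^{-1})
\end{equation}
locally uniformly. Since phases are connected, the number $d$ depends only on the phase.

\begin{lemma}[The transition region]\label{lem:tr}
Consider a phase of genus $p\ge1$, and let $d_0$ be the value of $d$ in the genus $0$ phase of the same type. There are a curve $\bs(v)$, $0<v\le v_0$, in the phase and constants $c_0\in\R$, $c_1,\dots,c_p>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\Delta(\lambda\cdot\bs(v))-\Delta(\lambda\cdot\bs(v_0))=\Boh(N^{-1}v^{-3/2})$ whenever $Nv^{3/2}$ is large.
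\item[(ii)] For fixed $L>0$,
\[
\lim_{\lambda\to\infty}\Delta\big(\lambda\cdot\bs(LN^{-2/3})\big)=d_0+c_0L^3+\sum_{j=1}^p\Big(\log\TW(-c_jL)+\frac18\log(c_jL)-\chi\Big).
\]
\end{enumerate}
\end{lemma}

\paragraph{Proof of Theorem \ref{thm:2} and Corollary \ref{cor:3}}
Part (a) is proved in Appendix \ref{app:phase}. For (b) we must show that $d=0$ in \eqref{d}.

In the one-cut region this follows from Theorem \ref{thm:1}, because $\mu_0=|P(s)|$ and $\Lambda_*(\lambda\cdot\bs)=N\Lambda_*(\bs)$.

Next take $t=0$, $x\ne0$ and $s>s_0$. By \eqref{soft} below, this point lies in the soft phase of genus $0$, with $\mu_0=P'(s_0)$, and Lemma \ref{lem:Airy}(ii) applies. Since $\cC-\cC_0\to0$, we get $\Delta=\cE-\frac14\int_{s_0}^sP^2+o(1)$ at $\lambda\cdot\bs$. The main term is a constant multiple of $N^2$, so \eqref{d} forces it to vanish, and $d=0$.

Finally let $p\ge1$. Lemma \ref{lem:tr}, \eqref{TW} and $d_0=0$ give
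\[
d=\Big(c_0-\frac1{12}\sum_jc_j^3\Big)L^3+\Boh(L^{-3/2})
\]
for all large $L$. Hence $d=0$.

The first claim of Corollary \ref{cor:3} is proved in Appendix \ref{app:phase}. The second follows from \eqref{main2} and Lemma \ref{lem:Airy}(ii). \qed

\section{Preliminaries}\label{sec:pre}

\subsection{Riemann-Hilbert problems}\label{sec:RH}

\paragraph{RH problem for $\Psi$}
\begin{enumerate}
\item[(a)] $\Psi$ is analytic off the rays $\arg\zeta=0,\pi,\pm\frac{4k+2}{4k+3}\pi$, and is bounded at $0$.
\item[(b)] $\Psi_-^{-1}\Psi_+$ equals $\sm1101$ on $(0,\infty)$, $\mathsf J$ on $(-\infty,0)$, and $\sm1011$ on the other two rays.
\item[(c)] $\Psi=(I+\Psi_{-1}\zeta^{-1}+\Boh(\zeta^{-2}))M(\zeta)e^{-\theta\sigma_3}$ as $\zeta\to\infty$.
\end{enumerate}
This problem has a unique solution for all real $x,t$ \cite{CIK,C12}. The first column of $\Psi$ extends from the positive axis to an entire vector $\mathbf f$. As in \cite{DLXYZ},
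\begin{equation}\label{K}
K^{(k)}(u,v)=\frac{\det(\mathbf f(u),\mathbf f(v))}{-2\pi i(u-v)},\qquad h(x,t)=(\Psi_{-1})_{12}.
\end{equation}

\paragraph{RH problem for $Z$}
\begin{enumerate}
\item[(a)] $Z$ has the jumps of $\Psi$, except that it has no jump on $(0,\infty)$.
\item[(b)] $Z=\Boh(\log z)$ as $z\to0$.
\item[(c)] $Z\sim(I+Z_1z^{-1}+Z_2z^{-2}+\cdots)M(z)e^{-g\sigma_3}$ as $z\to\infty$.
\end{enumerate}
For all real $\bs$ the function $F$ is finite and $Z$ exists \cite{CIK}. In terms of the matrix $X$ of \cite[Section 3.2]{DLXYZ}, we have $Z(z)=\mathsf LX(s+z)$, and the expansion of $\theta(s+z)$ gives $\eta:=(Z_1)_{12}=(X_{-1})_{12}+\frac12\int_0^sP$.

The jumps are constant, so the two oblique rays, called lenses, can be moved. At infinity they must stay in closed subsectors of $0<\pi-|\arg z|<\frac{2\pi}{4k+3}$. They can also be pressed onto an interval of the negative axis, where the jump becomes $\sm1011\mathsf J\sm1011=\sm1101$.

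We record the form of the soft configurations of genus $0$. Such a $G$ is a polynomial times $(z-e_0)^{3/2}$, and it equals $\theta(s+z)+\Boh(z^{-1/2})$. So it is the function \eqref{g} attached to $(s+e_0,x,t)$, evaluated at $z-e_0$. Thus $s_0=s+e_0$ is a zero of $P$, and \eqref{psi} gives
\begin{equation}\label{soft}
G'(z)=\frac{(z-e_0)^{1/2}}2\int_0^1\frac{P'(s_0+(z-e_0)y)}{\sqrt{1-y}}\,dy .
\end{equation}
Conversely, every zero $s_0<s$ of $P$ gives a configuration. If $t=0$ and $x\neq0$, the integral is positive for real $z$, so the configuration is regular.

\subsection{Differential identities}

In our notation, \cite[Lemmas 3.2 and 3.3]{DLXYZ} and \cite[(2.17)]{CIK} state that, for all real $\bs$,
\begin{equation}\label{diff}
\partial_xF=h+\frac12\int_0^sP-\eta,\qquad \partial_sF=\frac1{2\pi i}\lim_{z\downarrow0}(Z^{-1}Z')_{21}.
\end{equation}
The matrix $Z_xZ^{-1}$ is entire. Expanding it at infinity, we find
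\begin{equation}\label{Lax}
Z_xZ^{-1}=\begin{pmatrix}\eta&1\\z+\eta_x-\eta^2&-\eta\end{pmatrix},\qquad \eta_x=\eta^2-2(Z_1)_{11}.
\end{equation}
So $Z_{11}(0)_{xx}=2\eta_xZ_{11}(0)$ and $\partial_x(Z^{-1}Z')_{21}=Z_{11}^2$. Now $W_x=-\eta$, a relation that does not involve the normalization of $\cC$. Hence $\cU=P(s)+2W_{xs}=2F_{xs}=Z_{11}(0)^2/(\pi i)$, and $W$ satisfies \eqref{PDE} exactly.

The next lemma identifies $e^W$ with a tau function in the sense of \cite{JMU}. It is used only for Lemmas \ref{lem:reg} and \ref{lem:tr}, so its proof may use Theorem \ref{thm:1}.

\begin{lemma}\label{lem:JMU}
With $T=Ze^{g\sigma_3}$, we have $\delta W=-[\tr(T^{-1}T'\sigma_3)\,\delta g]$ for every variation of $\bs$.
\end{lemma}

\begin{proof}
Let $\omega_n=-[z^{n+1/2}\tr(T^{-1}T'\sigma_3)]$. Then $\omega_0=-\eta=\partial W/\partial a_0$. By \eqref{Lax},
\[
\partial_x\tr(T^{-1}T'\sigma_3)=(T\sigma_3T^{-1})_{12}+z^{-1/2}.
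\]
Since $(\partial_{a_n}Z)Z^{-1}$ is a polynomial, $\partial_{a_n}Z_1=[z^{n+1/2}T\sigma_3T^{-1}]$. These two facts give $\partial_{a_0}\omega_n=\partial_{a_n}\omega_0$. By Theorem \ref{thm:1},
\[
W=\lim_{y\to-\infty}\Big(\chi-\frac18\log|y|+\int_y^{a_0}\omega_0\,da_0\Big).
\]
For $n\ge1$ the $a_n$-derivative of the bracket is $\omega_n-\omega_n|_{a_0=y}$. We show in Section \ref{sec:pf1} that the last term tends to $0$ locally uniformly. Hence $\partial W/\partial a_n=\omega_n$.
\end{proof}

We use the standard theory of small norm RH problems \cite{DKMVZ}. Our contours vary with the parameters, but their length in any disc of radius $r$ is at most $Cr$. By David's theorem \cite{David}, the Cauchy operators on them are bounded in $L^2$ by a constant depending only on $C$.

\section{Asymptotic analysis in the one-cut region}\label{sec:one}

\subsection{Proof of Lemma \ref{lem:L}}

Write $\psi(w)=4\prod_{j=1}^{2m}(w-w_j)$. We fix a small $c_*=c_*(k)$ such that
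\begin{equation}\label{flat}
|\psi(w)/\psi(u)-1|\le(1+c_*)^{2m}-1\le\tfrac1{10}\qquad\text{for }u\in\R,\ |w-u|\le c_*\ell(u).
\end{equation}
In this disc $\Re\psi>0$, so $\psi+b$ has no zeros there. This proves (i).

For (ii), let $I_j$ be the interval on which $\ell(u)=|u-w_j|$. If it is nonempty, let $u_j$ be its point nearest to $w_j$. On $I_j$ we have $\ell(u)^2\ge\ell(u_j)^2+(u-u_j)^2$. In particular $|u_j-w_i|\le\ell(u)+|u-w_i|\le2|u-w_i|$ for all $i$, so $\psi(u_j)\le4^m\psi(u)$. Thus $\int_{I_j}\psi^{-1}\ell^{-2}\le4^m\pi/\Lambda(u_j)$, and we sum over $j$.

For (iii), put $\lambda=1+|s|+|x|^{1/m}$ and $r_*^2=|P(s)|\lambda^{-2k}\le C\lambda$. If $\varepsilon$ is small, then $|P(s)|$ and $\lambda$ are large. At real $w=u$, the integral in \eqref{psi} is comparable to $(|s|+u^2)^{2k}$ when this quantity is large, and is bounded otherwise. Moreover, $|s|\asymp\lambda$ or $|P(s)|\asymp\lambda^m$. In both cases
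\[
\psi(u)\asymp|P(s)|+u^2(|s|+u^2)^{2k}\asymp(r_*^2+u^2)(\lambda+u^2)^{2k}.
\]
For complex $w$ we have $|\psi'(w)|\le C|w|(\lambda+|w|^2)^{2k}$. Hence $\ell(u)\ge c(r_*+|u|)$ and
\begin{equation}\label{Llow}
\Lambda(u)\ge c(r_*+|u|)^3(\lambda+u^2)^{2k}\ge c\,\varepsilon^{-1/2}.
\end{equation}
This completes the proof. \qed

\subsection{Riemann-Hilbert analysis when $\Lambda_*$ is large}

\paragraph{First transformation}
We use the variable $w=iz^{1/2}$, in which $g=i\phi(w)$ with $\phi(w)=\int_0^w\psi$. We move the lenses to the Lipschitz curve
\[
w=u+i\min\{|u|,c_*\ell(u)\},\qquad u\in\R,
\]
which is allowed for small $c_*$. The jump of $T=Ze^{g\sigma_3}$ on this curve is $\sm10{e^{2i\phi}}1$. Let $r=c_*\ell(0)/2$. In $|w|\le r$ the curve consists of the rays $\arg w=\frac\pi4,\frac{3\pi}4$. Outside this disc its height is at least $c\ell(u)$, because $\ell(u)\le\ell(0)+|u|$. There \eqref{flat} gives $\Im\phi\ge c\Lambda(u)$.

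\paragraph{Parametrices}
The global parametrix is $M(z)$. By \eqref{flat}, $\phi$ is conformal in $|w|<2r$, and $|\phi|\asymp\Lambda(0)$ on $|w|=r$. The local parametrix in $|z|<r^2$ is $M(z)Y^{\rm Be}(g(z)^2)$; see Appendix \ref{app:model}.

\paragraph{Final transformation}
Conjugation by $z^{\sigma_3/4}$ would spoil uniformity, so we pose the error problem in the whole $w$-plane. We seek $\widehat R(w)\to I$ with the following jumps in $\Im w>0$:
\begin{itemize}
\item $\widehat R_{\rm out}=\widehat R_{\rm in}M_0Y^{\rm Be}M_0^{-1}$ on $|w|=r$;
\item $\widehat R_+=\widehat R_-M_0\sm10{e^{2i\phi}}1M_0^{-1}$ on the lenses outside the disc.
\end{itemize}
The jumps in $\Im w<0$ are dictated by the symmetry $\widehat R(-w)=\sigma_3\widehat R(w)\sigma_3$. All jumps are $I+\Boh(\Lambda_*^{-1})$ and decay rapidly at infinity. So $\widehat R$ exists, is unique and has this symmetry. Then $R(z)=z^{-\sigma_3/4}\widehat Rz^{\sigma_3/4}$ has no jump on the negative axis. It is analytic at $0$ with $R_{21}(0)=0$, and it tends to a matrix $\mathsf L^{-1}$ at infinity. By uniqueness of $Z$,
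\begin{equation}\label{TR}
T=\mathsf LRM\quad(|z|>r^2),\qquad T=\mathsf LRMY^{\rm Be}\quad(|z|<r^2).
\end{equation}

On the whole circle the jump has the expansion $I+\sum_jJ_j(i\phi)^{-j}$. Put $R_0^{\rm in}=R_0^{\rm out}=I$. Define $R_j^{\rm in}$, analytic in $|w|<2r$, and $R_j^{\rm out}$, a polynomial in $1/w$ without constant term, by
\begin{equation}\label{rec}
R_j^{\rm out}-R_j^{\rm in}=\sum_{l=0}^{j-1}R_l^{\rm in}J_{j-l}(i\phi)^{l-j}.
\end{equation}
By induction, $R_j=\Boh(\Lambda(0)^{-j})$. Its Laurent coefficients are polynomials in $a_0^{-1},a_1,a_2,\dots$ that do not depend on $k$ and are homogeneous of degree $-j$ in the $a_i$. The matrix $\widehat R\,(\sum_{j\le2n+2}R_j)^{-1}$ has jumps
\begin{equation}\label{err}
I+\Boh(\Lambda(0)^{-2n-3})\ \text{ on the circle},\qquad I+\Boh(e^{-c\Lambda(u)})\ \text{ on the lenses}.
\end{equation}
Its coefficient of $1/w$ is bounded by a constant times the $L^1$ norm of these error terms.

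\subsection{Proof of Lemma \ref{lem:one}}\label{sec:pf1}

By \eqref{TR}, $\widehat R_{12}=i\eta/w+\Boh(w^{-3})$. Let $i\eta_j$ be the coefficient of $1/w$ in $(R_j^{\rm out})_{12}$. Then
\[
\eta=\sum_{j=1}^{2n+2}\eta_j+\Boh\Big(\ell(0)\Lambda(0)^{-2n-3}+\int_\R e^{-c\Lambda(u)}du\Big),\qquad \eta_1=\frac1{8a_0}.
\]
The substitution $a_i\to b^{2i+1}a_i$ amounts to $w\to bw$, so it divides $\eta_j$ by $b$. Hence a monomial $a_{n_1}\cdots a_{n_l}a_0^{-j-l}$ can occur in $\eta_j$ only if $j=1+2\sum n_i$. For $j\geq1$ define $W_j=-\int_{-\infty}^{a_0}\eta_{2j+1}\,da_0$. It has the stated form, and \eqref{diff} gives the first claim of the lemma.

Now let $x\to-\infty$ with $(s,t)$ bounded. Then $r\asymp|x|^{1/(2m)}$, and $\Lambda(u)\ge c(r+|u|)^{2m+1}$ by \eqref{Llow}. Near $z=0$, \eqref{TR} and \eqref{col} show that the first column of $Z$ is
\[
\sqrt{\pi|a_0|}\,e^{-\pi i/4}\,\mathsf LR(z)\begin{pmatrix}1+\Boh(z)\\-|a_0|z/2+\Boh(z^2)\end{pmatrix}.
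\]
So \eqref{diff} gives $\partial_sF=\frac14a_0^2-\frac12|a_0|R_{11}(0)R_{21}'(0)$. In $|w|\le r/2$ we have $\widehat R=I+\Boh(|a_0r|^{-1})$. Hence $R_{21}'(0)=\Boh(|a_0|^{-1}r^{-2})$, which proves the second claim.

In the same limit, take $n$ arbitrarily large in \eqref{err}. We see that each coefficient of $\widehat R-I$ at $0$ or at $\infty$ has a complete expansion in powers of $1/a_0$, without constant term, locally uniformly in $(s,t)$. This has two consequences.

First, each $\omega_n$ in Lemma \ref{lem:JMU} tends to $0$, since it is a polynomial without constant term in these coefficients.

Second, by \eqref{Lax}, each derivative occurring in \eqref{PDE} is a polynomial in the entries of $Z_1$ and of the first column of $Z(0)$. It therefore has a complete expansion, and integration shows that this expansion is the termwise derivative. So $\sum W_j$ solves \eqref{PDE} formally. As $k$ is arbitrary, the $P^{(i)}(s)$ may be treated as independent variables, and we give $P^{(i)}$ the weight $i$. The part of \eqref{PDE} of weight $j$ expresses $8P^2\partial_x^2W_j$ through $W_0,\dots,W_{j-1}$. For $j=1,2$ it reads
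\[
\partial_x^2W_1=-\frac{9P'}{16P^5},\qquad \partial_x^2W_2=\frac{1323P'^2}{128P^8}-\frac{225P''}{128P^7},
\]
which gives the stated values. \qed

\section{Asymptotic analysis in a general phase}\label{sec:reg}

At the point $\lambda\cdot\bs$, the matrix $\lambda^{\sigma_3/4}Z(\lambda z)$ solves the RH problem for $Z$ with exponent $Ng$, where $g$ is attached to $\bs$. We work in this rescaled variable. Thus the $e_i$ are those of $\bs$, while $g,G,\Omega,\mu_i$ \emph{include the factor $N$}. Variations $\delta$ are taken at fixed $\lambda$, and Lemma \ref{lem:JMU} is unchanged. Since $\sum_{i<j}(-1)^{i+j}=-p$, the rescaling changes $\cF$ by a multiple of $\log\lambda$ that depends only on the type. This term cancels in all the differences considered below.

\subsection{Riemann-Hilbert analysis for a regular configuration}\label{sec:sd}

\paragraph{First transformation}
Press the lenses onto $(-\infty,0]\setminus\Sigma$. Set $S=\mathsf LZe^{G\sigma_3}$, with $\mathsf L$ chosen so that $SM^{-1}\to I$. We have $G_++G_-=0$ on $\Sigma$ and $G_\pm=\Re G\mp\pi i\Omega_j$ on $\gamma_j$. The jumps of $S$ are therefore
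\[
\mathsf J\ \text{ on }\Sigma,\qquad \sm10{e^{2G}}1\ \text{ on the lenses},\qquad
\sm{e^{-2\pi i\Omega_j}}{e^{-2\Re G}}0{e^{2\pi i\Omega_j}}\ \text{ on }\gamma_j .
\]
The last formula also holds on $\gamma_0=(e_0,0)$, with $\Omega_0=0$. By regularity and the Cauchy-Riemann equations, we can choose the lenses so that $e^{2G}$ on the lenses and $e^{-2\Re G}$ on the $\gamma_j$ are $\Boh(e^{-cN(1+|z|)})$ away from the $e_i$.

\paragraph{Global parametrix}
Let $Q=(I+\Boh(1/z))M$ have the jumps $\mathsf J$ on $\Sigma$ and $e^{-2\pi i\Omega_j\sigma_3}$ on $\gamma_j$, with at most fourth root singularities at the $e_i$. For $p=0$ it is $M(z-e_0)$. The following lemma is essentially contained in \cite{KK}.

\begin{lemma}\label{lem:Q}
Regard $e$ and $\Omega\in\R^p$ as independent variables. Then $Q$ exists, is smooth in them and periodic in $\Omega$, and
\[
-\int_{\gamma_j}\tr(Q^{-1}Q'\sigma_3)\,dz=\frac{\partial\cT}{\partial\Omega_j},\qquad
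H_i:=\Res_{z=e_i}\frac12\tr(Q^{-1}Q')^2=\frac{\partial\cT}{\partial e_i}.
\]
\end{lemma}

\begin{proof}
Fix $y>e_0$. A real M\"obius map sending $y$ to $\infty$ turns the problem for $Q(y)^{-1}Q(z)$ into the standard one on $p+1$ compact intervals. That problem is solved by theta functions in \cite{DIZ,DKMVZ}, for all real $\Omega$. With $\beta(z)=\prod_i(z-e_i)^{(-1)^i/4}$ and $\bu=\int_y^z\bu'$, the solution has
\[
(Q(y)^{-1}Q(z))_{11}=\frac12\Big(\frac{\beta(z)}{\beta(y)}+\frac{\beta(y)}{\beta(z)}\Big)\frac{\Theta(0)\Theta(\bu-\Omega)}{\Theta(\Omega)\Theta(\bu)}.
\]
Put $\Gamma=Q^{-1}Q'$. The first two derivatives of $Q(y)^{-1}Q(z)$ at $z=y$ are $\Gamma$ and $\Gamma'+\frac12(\tr\Gamma^2)I$. Comparing them with the formula, we get
\[
\Gamma_{11}=-\bu'\cdot\nabla\log\Theta(\Omega),\qquad
\frac12\tr\Gamma^2=\Big(\frac{\beta'}\beta\Big)^2+\sum_{j,l}\bu_j'\bu_l'\Big(\frac{\partial_j\partial_l\Theta}\Theta(\Omega)-\frac{\partial_j\partial_l\Theta}\Theta(0)\Big).
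\]
The first claim follows from $2\int_{\gamma_j}\bu_l'=\delta_{jl}$. The second follows from Rauch's formula $\partial_{e_i}\tau_{jl}=4\pi i\Res_{e_i}\bu_j'\bu_l'$ (see \cite{KK}) and the heat equation $4\pi i\,\partial_{e_i}\Theta=\sum_{j,l}(\partial_{e_i}\tau_{jl})\,\partial_j\partial_l\Theta$.
\end{proof}

\paragraph{Local parametrices}
Let $D_i$ be a small disc of radius $r_i$ about $e_i$. In each half of $D_i$ put $G_i=\int_{e_i}^zG'$ and $Q_i=Qe^{-(G-G_i)\sigma_3}$. For even $i$ the local parametrix is $Q_iYe^{(G-G_i)\sigma_3}$. Here $Y=Y^{\Ai}((\frac32G_i)^{2/3})$, except that $Y=Y^{\rm Be}(G^2)$ at a hard endpoint. For odd $i$ the band lies to the right of $e_i$. The reflection $S(z)\mapsto\sigma_3S(-z)\sigma_3$ preserves the form of the jumps and reduces this case to the previous one.

In the soft case we also take a small disc about $0$, with the parametrix $Q\sm1\varkappa01$, where $\varkappa(z)=\frac1{2\pi i}\int_{e_0/2}^0e^{-2G(u)}\frac{du}{u-z}$. It matches $Q$ up to $\Boh(e^{-cN})$.

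\paragraph{Final transformation}
Let $R$ be $S$ times the inverse of the relevant parametrix. On $\partial D_i$ we have $R_{\rm out}=R_{\rm in}V$, where
\begin{equation}\label{V}
V=I+V_1+\Boh(G_i^{-2}),\qquad V_1=Q_iJQ_i^{-1}/G_i,\qquad J=M_0^{-1}J_1M_0
\end{equation}
(for odd $i$, after the reflection). The other jumps are exponentially close to $I$. So $R-I$ and $R'$ are $\Boh(1/N)$. These bounds hold up to the contour, because the jumps are analytic and the contour can be moved. All estimates are uniform on compact sets of regular configurations.

\subsection{Proof of Lemma \ref{lem:Airy}}

After moving its contours, $\Psi(s+z)$ has the jumps of $Z$ together with $\sm1101$ on $(0,\infty)$. Under the hypothesis of (ii) the preceding analysis applies to it, with $\gamma_0=(e_0,\infty)$ and no disc about $0$. To the right of $D_0$, the vector $\mathbf f$ is the first column of $RQe^{-G\sigma_3}$, up to a constant unimodular left factor. Such a factor does not change \eqref{K}. So the kernel is $\Boh(e^{-cN(1+z+z')})$ for $z,z'\ge0$, and Hadamard's inequality gives (ii).

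For (i), take $\lambda=|x|^{1/m}$ and write $(s_0+\lambda,x,t)=\lambda\cdot\bs$. As $x\to\pm\infty$, $\bs$ converges to a point with $t=0$ and $x=\pm1$. By \eqref{soft} the same analysis applies uniformly. In the rescaled variable, $\sigma=\mu_0^{2/3}(z-e_0)$. In $D_0$ we may take
\[
\mathbf f=N^{-\sigma_3/6}E(e_0)^{-1}E(z)N^{\sigma_3/6}\,\mathbf f^{\Ai}\big((\tfrac32G)^{2/3}\big),
\]
where $E$ is analytic, bounded and unimodular, and $\mathbf f^{\Ai}$ is given in \eqref{col}. The matrix in front is $I+\Boh(N^{-1/3}\sigma)$. Hence $\mathbf f\to\mathbf f^{\Ai}(\sigma)$ locally uniformly in $\sigma$. For real $\sigma$ bounded below, $\mathbf f$ and $\partial_\sigma\mathbf f$ are $\Boh(e^{-\sigma})$; outside $D_0$ this follows from $G\ge c\sigma^{3/2}$. So the kernel converges to the Airy kernel and is $\Boh(e^{-\sigma-\sigma'})$. Dominated convergence in the Fredholm series proves (i). \qed

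\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:pfreg}

\paragraph{The energy}
Let $\rho_0=\pi^{-1}\Im g_+'$. Green's formula and a contour deformation give
\[
\cE=\int_{-\infty}^0(\rho-\rho_0)\,\Re G=-\int_{-\infty}^0\rho_0\,\Re G=[(G-g)g'].
\]
The function $G'\delta G$ is locally bounded, and its only jumps are $-2\pi i\,\delta\Omega_j\,G'$ on the gaps. By \eqref{G} these integrate to zero, so $[G'\delta G]=0$. This says that $[(\delta G-\delta g)g']=[(G-g)\delta g']$. Hence
\begin{equation}\label{dE}
\delta\cE=2[(G-g)\delta g']=-2[(G-g)'\delta g].
\end{equation}
If $\cE$ is defined as $[(G-g)g']$, then \eqref{dE} holds for non-admissible configurations too.

\paragraph{The basic identity}
The matrix $\Pi=Qe^{-G\sigma_3}$ has the jump $\mathsf J$ on $\Sigma$ and no other. So
\[
B=\delta\Pi\,\Pi^{-1}=\delta Q\,Q^{-1}-Q\sigma_3Q^{-1}\delta G
\]
is rational. Its finite poles are simple and lie at the $e_i$, with residues $-\delta e_i\Res_{e_i}Q'Q^{-1}$. Insert $T=\mathsf LRQe^{(g-G)\sigma_3}$ in Lemma \ref{lem:JMU}. At infinity $\tr(S^{-1}S'\sigma_3)=\Boh(z^{-3/2})$, $\delta G-\delta g=\Boh(z^{-1/2})$ and $\delta Q\,Q^{-1}=\Boh(z^{-1})$. With \eqref{dE} we obtain
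\[
\delta W=-\delta\cE-[\tr(Q^{-1}Q'\sigma_3)\delta G]+[\tr(R^{-1}R'B)].
\]
The function in the middle term jumps only on the gaps. So Lemma \ref{lem:Q} gives
\begin{equation}\label{master}
\delta W=-\delta\cE+\sum_j\frac{\partial\cT}{\partial\Omega_j}\delta\Omega_j+[\tr(R^{-1}R'B)].
\end{equation}
By Cauchy's theorem, the last term is the sum of
\[
I_i=\frac1{2\pi i}\oint_{\partial D_i}\tr(R_{\rm out}^{-1}R_{\rm out}'B)\,dz
\]
and of the integral of the jump of $-\frac1{2\pi i}\tr(R^{-1}R'B)$ over the rest of the contour. The latter is exponentially small. We evaluate $I_i$ in a form that also allows shrinking discs.

\begin{lemma}\label{lem:loc}
Suppose that $\delta e_i=\Boh(r_i)$ and that, on $\partial D_i$,
\[
|G_i|\asymp N_i,\qquad \delta G_i,B=\Boh(N_i),\qquad Q,\ r_iQ',\ R_{\rm in},\ \nu r_iR_{\rm in}'=\Boh(1),
\]
where $N_i\ge\nu$ and $\nu$ is large. Then $\mathcal K_i=\Res_{e_i}\tr(JQ_i^{-1}Q_i')/G_i$ is $\Boh(1/\nu)$, and
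\[
I_i=H_i\,\delta e_i-\tfrac1{24}\delta\log\mu_i-\delta\mathcal K_i+\Boh(1/\nu),
\]
with $\frac18$ in place of $\frac1{24}$ at a hard endpoint.
\end{lemma}

\begin{proof}
By reflection we may assume that $i$ is even. We have $R_{\rm out}^{-1}R_{\rm out}'=V^{-1}R_{\rm in}^{-1}R_{\rm in}'V+V^{-1}V'$. The first term contributes $\Boh(1/\nu)$, because $VBV^{-1}-B=\Boh(1)$ and $\Res_{e_i}B=\Boh(r_i)$. By \eqref{V} and an integration by parts, the second contributes $-\Res_{e_i}\tr(V_1B')+\Boh(1/N_i)$. Put $\Gamma=Q_i^{-1}Q_i'$. From $\Pi=Q_ie^{-G_i\sigma_3}$ and $B'=\Pi\,\delta(\Pi^{-1}\Pi')\,\Pi^{-1}$ we get
\begin{equation}\label{Bprime}
Q_i^{-1}B'Q_i=\delta\Gamma+(\sigma_3\Gamma-\Gamma\sigma_3)\,\delta G_i-\sigma_3\,\delta G'.
\end{equation}
The term $\delta\Gamma$ contributes $-\delta\mathcal K_i-\Res_{e_i}\tr(J\Gamma)\,\delta G_i/G_i^2=-\delta\mathcal K_i+\Boh(1/N_i)$.

For the other two terms put $y=z-e_i$. Then $Q_i=EM(y)$ with $E$ analytic and unimodular. Let $\mathsf a=(E^{-1}E')_{11}$. The diagonal part of $M_0\Gamma M_0^{-1}$ is $(\mathsf a-\frac1{4y})\sigma_3$, and $H_i=-\mathsf a(e_i)/2$. Write $J_1=\sm0{j_+}{j_-}0$. Since $M_0\sigma_3M_0^{-1}=-\sigma_1$, the two terms contribute
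\[
\Res_{y=0}\Big(2(j_+-j_-)\Big(\mathsf a-\frac1{4y}\Big)\frac{\delta G_i}{G_i}-(j_++j_-)\frac{\delta G'}{G_i}\Big).
\]
At a soft endpoint $G_i=\frac23\mu_iy^{3/2}(1+by+\cdots)$. Therefore
\[
\frac{\delta G_i}{G_i}=-\frac{3\delta e_i}{2y}+\delta\log\mu_i-b\,\delta e_i+\Boh(y),\qquad
\Res_{y=0}\frac{\delta G'}{G_i}=\frac32\delta\log\mu_i-3b\,\delta e_i .
\]
By \eqref{J1}, $j_+-j_-=\frac16$ and $j_++j_-=-\frac1{36}$. The terms with $b$ cancel, and the result is $H_i\delta e_i-\frac1{24}\delta\log\mu_i$. At a hard endpoint $\delta e_0=0$ and $G=-\mu_0y^{1/2}(1+\Boh(y))$. Now $j_+-j_-=\frac12$ and $j_++j_-=-\frac14$, and the result is $(-\frac14+\frac18)\delta\log\mu_0$.
\end{proof}

On compact sets of regular configurations the lemma applies with fixed $r_i$ and $\nu=N_i=N$. By \eqref{master} and Lemma \ref{lem:Q},
\begin{equation}\label{dDelta}
\delta\Big(\Delta+\sum_i\mathcal K_i\Big)=\Boh(1/\nu),\qquad \mathcal K_i=\Boh(1/\nu).
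\end{equation}
Integration along the path proves Lemma \ref{lem:reg}. \qed

\section{Asymptotic analysis in the transition region}\label{sec:tr}

\subsection{Construction of the $g$-functions}

In this subsection $N=1$. Fix $1\le p\le k$ and put
\begin{equation}\label{q}
q(z)=2(z^2+1)^{k-p}(z-1)z^{-1/2}\ \text{ (hard)},\qquad q(z)=2(z^2+1)^{k-p}(z-e_0)^{1/2}\ \text{ (soft)},
\end{equation}
where $e_0$ is fixed. For $\xi_p<\dots<\xi_1<e_0$ and small $v$, let
\begin{equation}\label{Gv}
G'(z)=q(z)\prod_{j=1}^p(z-z_j)\sqrt{(z-\xi_j)^2-v},
\end{equation}
where each root behaves like $z$ at infinity. For $v=\epsilon^2$ the gaps are $(\xi_j-\epsilon,\xi_j+\epsilon)$, and the conditions in \eqref{G} read
\[
\int_{-1}^1(\xi_j-z_j+\epsilon y)\sqrt{1-y^2}\,q_j(\xi_j+\epsilon y)\,dy=0 .
\]
Here $q_j$ is the product of the remaining factors, and it does not vanish near $\xi_j$. The left side is even in $\epsilon$, hence analytic in $v$. The implicit function theorem gives analytic solutions $z_j=\xi_j+\Boh(v)$. For $v>0$ the configuration is regular, by Step 1 of Appendix \ref{app:phase}.

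Let $U_j$ be a fixed small disc about $\xi_j$. A tilde denotes continuation from the upper half of $U_j$ across the bands. The function $\widetilde G+\pi i\Omega_j$ changes sign across $\gamma_j$, so
\begin{equation}\label{loc}
\widetilde G(z)=-\pi i\Omega_j+i\,b_j(z;v)\big((z-\xi_j)^2-v\big)^{3/2}
\end{equation}
with $b_j$ analytic in $U_j$. In particular,
\begin{equation}\label{Om}
-\pi i\Omega_j=\frac1{2\pi i}\oint_{\partial U_j}\frac{\widetilde G(z)\,dz}{\sqrt{(z-\xi_j)^2-v}}.
\end{equation}
This shows that $\Omega_j$, and then $b_j$, are analytic in $(\xi,v)$. At $v=0$ we have $\widetilde G'=i\kappa_j(z-\xi_j)^2+\cdots$ with $\kappa_j=3b_j(\xi_j;0)>0$.

At $v=0$ we also have $\pi\Omega_j=\int_{\xi_j}^{e_0}|q|\varpi^2$, where $\varpi=\prod_l(z-\xi_l)$. Suppose that a variation of $\xi$ annihilates every $\Omega_j$. Then $\int|q|\varpi\,\delta\varpi=0$ over each of the $p$ intervals between consecutive points $\xi_p,\dots,\xi_1,e_0$. So $\delta\varpi$ has $p$ zeros and degree less than $p$, and it vanishes. By the implicit function theorem we can choose $\xi=\xi(v)$, analytic in $v$, so that \emph{$\Omega$ does not depend on $v$}. The expansion of \eqref{Gv} at infinity now defines an analytic curve $\bs(v)$, $|v|\le v_0$.

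At $v=0$, $G$ is a configuration of genus $0$. It continues analytically to a genus $0$ configuration $G^0$ belonging to $\bs(v)$. Namely, $G^0=g$ in the hard case, and $G^0$ is given by \eqref{soft} with a simple zero of $P$ in the soft case. The first order Taylor polynomial of \eqref{Gv} in $v$ is $q$ times a polynomial. It therefore defines a genus $0$ configuration, which belongs to a point $\bs(v)+\Boh(v^2)$. Consequently
\begin{equation}\label{GG0}
G-G^0=\Boh(v^2)\quad\text{on $\partial U_j$ and on large circles}.
\end{equation}
Differentiate \eqref{Om} and \eqref{Gv} at $v=0$, using that $\widetilde G'$ has a double zero at $\xi_j$. With \eqref{GG0} this gives
\begin{equation}\label{dv}
\partial_v\widetilde G^0=0,\qquad \partial_v(\widetilde G^0)'=-i\kappa_j/2\qquad\text{at }z=\xi_j,\ v=0 .
\end{equation}
By the normal form of Chester, Friedman and Ursell \cite{CFU} for two coalescing critical points, after shrinking $U_j$ and $v_0$,
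\begin{equation}\label{CFU}
\widetilde G^0(z)=i\Big(\frac43f_j(z;v)^3+\varsigma_j(v)f_j(z;v)+\varphi_j(v)\Big),\qquad z\in U_j .
\end{equation}
Here $f_j,\varsigma_j,\varphi_j$ are real analytic, $f_j$ is conformal and increasing in $z$, and $f_j(\xi_j;0)=\varsigma_j(0)=0$. We have $4f_j'(\xi_j;0)^3=\kappa_j$, so \eqref{dv} yields
\[
\varsigma_j(v)=-c_jv+\Boh(v^2),\qquad c_j^3=\kappa_j^2/2 .
\]
For $-v_0\le v<0$ we thus have $\varsigma_j>0$, and $G^0$ is regular.

\subsection{Riemann-Hilbert analysis when $Nv^{3/2}$ is large}

We restore the factor $N$ and prove Lemma \ref{lem:tr}(i). Put $v=\epsilon^2$, $\nu=N\epsilon^3$ and $\delta=\epsilon\partial_\epsilon$. We repeat Section \ref{sec:sd} with $r_0$ fixed and $r_i=\epsilon/4$ for $i\ge1$. By \eqref{loc} we may take $N_i=\nu$ for $i\ge1$, and $N_0=N$.

\paragraph{Global parametrix}
In $U_j$ put
\[
\beta_j=\Big(\frac{z-e_{2j}}{z-e_{2j-1}}\Big)^{1/4},\qquad E_j=M(z-e_0)e^{\pm\pi i\Omega_j\sigma_3}M(z-e_0)^{-1}\quad(\pm\Im z>0).
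\]
Then $E_j$ is analytic and bounded. The matrix $E_j\beta_j^{-\sigma_3}E_j^{-1}M(z-e_0)$ has the jumps of $Q$ in $U_j$, and it matches $M(z-e_0)$ on $\partial U_j$ up to $\Boh(\epsilon)$. So $Q$ equals $I+\Boh(\epsilon)$ times this matrix in $U_j$, and $(I+\Boh(\epsilon))M(z-e_0)$ elsewhere, uniformly in $\Omega$. Hence $Q=\Boh(1+|z|^{1/4})$ outside the discs $D_i$, and $r_iQ'=\Boh(1)$ on $\partial D_i$. Since $\delta\Omega=0$ and $\delta e_i=\Boh(\epsilon)$,
\[
\delta Q\,Q^{-1}=-\sum_i\frac{\delta e_i}{z-e_i}\Res_{e_i}Q'Q^{-1}=\Boh(1)\quad\text{outside the discs }D_i .
\]

\paragraph{Final transformation}
In $U_j$ put $y=(z-\xi_j)/\epsilon$, and let the upper lenses follow $\arg\sqrt{y^2-1}=\frac\pi6,\frac{5\pi}6$. The lower lenses are their mirror images. By \eqref{loc}, in $U_j\setminus\bigcup_iD_i$ the jumps of $R$ on the lenses and on the gap are $I+\Boh(e^{-c\nu(1+|y|)^3})$. In the same set $\delta G=\delta G_i$ and $B$ are $\Boh(\nu(1+|y|)^3)$; here we again use $\delta\Omega=0$. Outside the $U_j$, the bounds of Section \ref{sec:sd} on the jumps are unchanged, and $B=\Boh(N(1+|z|)^C)$.

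The jumps minus $I$ thus have norms $\Boh(1/\nu)$ in $L^\infty$ and $\Boh(\epsilon/\nu)$ in $L^1$. Hence $R=I+\Boh(1/\nu)$ and $R'=\Boh(1/(\nu\epsilon))$ everywhere, and $R'=\Boh(1/\nu)$ near $D_0$. So Lemma \ref{lem:loc} applies at every $e_i$, and the rest of the contour contributes $\Boh(e^{-c\nu})$ to \eqref{master}. Therefore \eqref{dDelta} holds. Integrating it against $d\epsilon/\epsilon$ proves (i).

\subsection{Riemann-Hilbert analysis when $-v_0\le v\le LN^{-2/3}$}

We now run Section \ref{sec:sd} with $G^0$ in place of $G$, and take $\delta=\partial_v$. Let $\cF^0$ be the genus $0$ expression \eqref{cF} formed from $G^0$, with energy $\cE^0=[(G^0-g)g']$. The identity \eqref{master} holds with $p=0$. Put $\sigma_{(j)}=N^{2/3}\varsigma_j(v)$ and $\varrho=e^{-cN^{2/3}|v|}$, where $c$ is small. Constants may depend on $L$.

\paragraph{Local parametrix}
In $U_j$ we let the lenses be the preimages, under $\zeta=N^{1/3}f_j(z;v)$, of the contours of the Painlev\'e II problem in Appendix \ref{app:model}. By \eqref{CFU}, the matrix $VQ$ with
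\[
V=\widetilde Qe^{-iN\varphi_j\sigma_3}\,Y^{\rm II}(\zeta;\sigma_{(j)})\,e^{iN\varphi_j\sigma_3}\widetilde Q^{-1}
\]
has the jumps of $S$ in $U_j$. On $\partial U_j$ we have $V=I+V_1+\Boh(N^{-2/3}\varrho)$, where $V_1=\Boh(N^{-1/3}\varrho)$ comes from the term $Y_1/\zeta$ in \eqref{PII}. So $R-I$ and $R'$ are $\Boh(1/\nu)$, where now $1/\nu=N^{-1}+N^{-1/3}\varrho$. Lemma \ref{lem:loc} applies at the endpoint of $G^0$.

\paragraph{Contribution of $U_j$}
In $U_j$ the matrix $B$ is analytic and $\Boh(N)$. The first step in the proof of Lemma \ref{lem:loc} shows that $\partial U_j$ contributes $-\Res\tr(V_1B')+\Boh(N^{1/3}\varrho)$ to \eqref{master}. The residue is at the zero of $f_j$, which is a simple pole of $V_1$. We use \eqref{Bprime} with $\widetilde Q,\widetilde G^0$ in place of $Q_i,G_i$. At this point, \eqref{dv} and \eqref{CFU} give
\[
\delta\Gamma=\Boh(1),\qquad \delta\widetilde G^0=\Boh(Nv),\qquad \delta(\widetilde G^0)'=iNf_j'\,\delta\varsigma_j+\Boh(Nv).
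\]
The contribution is therefore
\[
i\tr(Y_1\sigma_3)\,\delta\sigma_{(j)}+\Boh(N^{1/3}\varrho)=\delta\log\TW(\sigma_{(j)})+\Boh(N^{1/3}\varrho),
\]
by \eqref{PII}. Altogether,
\[
\partial_v\Big(W-\cF^0+\mathcal K_0-\sum_j\log\TW(\sigma_{(j)})\Big)=\Boh(N^{-1}+N^{1/3}\varrho).
\]
The right side has integral $\Boh(N^{-1/3})$. At $v=-v_0$ the bracket tends to $d_0$, by \eqref{d}. So at $v=LN^{-2/3}$,
\begin{equation}\label{WF0}
W-\cF^0\to d_0+\sum_j\log\TW(-c_jL).
\end{equation}

\subsection{Proof of Lemma \ref{lem:tr}(ii)}

We compare $\cF$ with $\cF^0$ at $v=\epsilon^2=LN^{-2/3}$, term by term.
\begin{itemize}
\item By \eqref{dE} and \eqref{GG0}, $N^{-2}(\cE-\cE^0)$ is an analytic function of $v$ that vanishes at $0$ and has derivative $\Boh(v^2)$. Hence $\cE-\cE^0\to c_0L^3$ for some constant $c_0$.
\item The ratio of the two values of $\mu_0$ tends to $1$.
\item As the gaps close, $\Im\tau_{jj}\to+\infty$ while the other entries of $\tau$ stay bounded \cite[Chapter III]{Fay}. So $\Theta\to1$ uniformly on $\R^p$.
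\item In the sum in \eqref{T}, all terms cancel in pairs in the limit, except for one term $-\frac18\log(2\epsilon)$ for each gap.
\item By \eqref{loc}, $\mu_{2j-1}\mu_{2j}\sim2N^2\kappa_j^2\epsilon^3$.
\end{itemize}
Apart from the energy, the $j$-th gap thus contributes to $\cF-\cF^0$ the amount
\[
-\frac1{24}\log(16N^2\kappa_j^2\epsilon^6)+\frac{\log2}4+\zeta'(-1)+o(1)=-\frac18\log(c_jL)+\chi+o(1).
\]
Here we used $16N^2\kappa_j^2\epsilon^6=32(c_jL)^3$. Subtracting $\cF-\cF^0$ from \eqref{WF0} proves (ii). \qed

\appendix

\section{The Airy, Bessel and Painlev\'e II parametrices}\label{app:model}

The Airy parametrix $\Phi^{\Ai}(y)$ has the jumps of $\Psi$. The Bessel parametrix $\Phi^{\rm Be}(y)$ has the jumps of $Z$ and the same singularity at $0$. Their rays can be bent to fit the lenses. The following facts are classical \cite{DKMVZ,KMVV}. In the sector containing the positive axis, the first columns are
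\begin{equation}\label{col}
\mathbf f^{\Ai}=\sqrt{2\pi}\,e^{-\pi i/4}\begin{pmatrix}\Ai(y)\\ \Ai'(y)\end{pmatrix},\qquad
\mathbf f^{\rm Be}=\sqrt\pi\,e^{-\pi i/4}\begin{pmatrix}\mathrm I_0(y^{1/2})\\-y^{1/2}\,\mathrm I_1(y^{1/2})\end{pmatrix},
\end{equation}
where $\mathrm I_0,\mathrm I_1$ are modified Bessel functions. Put $\vartheta=\frac23y^{3/2}$ in the Airy case and $\vartheta=-y^{1/2}$ in the Bessel case. Define $Y^{\Ai}$ and $Y^{\rm Be}$ by $\Phi=M(y)Y(y)e^{-\vartheta\sigma_3}$. As $y\to\infty$,
\[
M_0YM_0^{-1}\sim I+\sum_{j\ge1}J_j\vartheta^{-j},
\]
where $J_j$ is diagonal for even $j$ and off-diagonal for odd $j$. The first coefficients can be read off from \eqref{col}:
\begin{equation}\label{J1}
J_1^{\Ai}=\frac1{72}\begin{pmatrix}0&5\\-7&0\end{pmatrix},\qquad J_1^{\rm Be}=\frac18\begin{pmatrix}0&1\\-3&0\end{pmatrix}.
\end{equation}

Next let $\vartheta=\frac43\zeta^3+\sigma\zeta$. The matrix $Y^{\rm II}(\zeta;\sigma)$ tends to $I$ at infinity. It has the jump $\sm10{e^{2i\vartheta}}1$ on $\Im\zeta=1+|\Re\zeta|/\sqrt3$, and the jump $\sm1{-e^{-2i\vartheta}}01$ on the mirror image of this curve. This is the RH problem of the Hastings-McLeod solution $q_{\rm HM}$. It is solvable for all real $\sigma$, and its coefficient $Y_1$ of $1/\zeta$ satisfies $2i(Y_1)_{11}=\int_\sigma^\infty q_{\rm HM}^2$ \cite{FIKN}. The last integral is $(\log\TW)'(\sigma)$ \cite{TW}. For $\sigma\ge0$ the jumps are $I+\Boh(e^{-2\sigma-c|\zeta|^3})$. Therefore, as $\zeta\to\infty$ and uniformly for $\sigma$ bounded below,
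\begin{equation}\label{PII}
Y^{\rm II}=I+\frac{Y_1}\zeta+\Boh\Big(\frac{e^{-\sigma}}{\zeta^2}\Big),\qquad Y_1=\Boh(e^{-\sigma}),\qquad i\tr(Y_1\sigma_3)=(\log\TW)'(\sigma).
\end{equation}

\section{The phases}\label{app:phase}

We prove Theorem \ref{thm:2}(a) and the first claim of Corollary \ref{cor:3}. Invariance under $\bs\mapsto\lambda\cdot\bs$ is clear, since $G(z)$ is replaced by $NG(z/\lambda)$.

\paragraph{Step 1: the manifold of configurations}
The degree of $A$ is $m-p$ in the hard case and $m-1-p$ in the soft case. The gap conditions in \eqref{G} force $A$ to change sign in each gap. Hence $p\le k$. For the same reason, the $p$ conditions are linearly independent on polynomials of degree less than $p$. So the configurations of given genus $p\le k$ and given type form an affine bundle over the convex set of endpoints. Its total dimension is $m$.

Each fibre contains a regular configuration that depends continuously on the endpoints. Indeed, take $G'=q\,A_0\prod_{i\ge1}(z-e_i)^{1/2}$, with $q$ as in \eqref{q} and with $A_0$ the monic polynomial of degree $p$ fixed by the gap conditions. Then $A_0$ has exactly one zero in each gap. So $\rho>0$ inside each band, and $G'>0$ on $(e_0,0]$. In each gap $G'$ is first positive and then negative, so $\Re G>0$ there.

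Regularity is an open condition. Within a fibre, a proper convex combination of an admissible and a regular configuration is regular. It follows that the regular configurations form a connected open subset of the bundle. It also follows that, in each fibre, the other admissible configurations lie on the boundary of a convex set. They therefore form a null set, and so does their image under the smooth map $G\mapsto\bs$.

\paragraph{Step 2: uniqueness}
Let $G$ and $\widehat G$ be admissible and belong to the same $\bs$. By Green's formula,
\[
\frac1{2\pi}\int_{\mathbb C}|G'-\widehat G'|^2d^2z=\int(\rho-\widehat\rho)\,\Re(G-\widehat G)=-\int\big(\widehat\rho\,\Re G+\rho\,\Re\widehat G\big)\le0 .
\]
So $G=\widehat G$, and the phases are disjoint. By invariance of domain, each phase is open and homeomorphic to its set of regular configurations.

\paragraph{Step 3: existence}
To finish the proof of Theorem \ref{thm:2}(a), we show that every $\bs$ has an admissible configuration. For large $L$ the function $g_L'=g'(z)(1+z/L)^{-1/2}$ is analytic off $[-L,0]$. With $\rho_0=\pi^{-1}\Im g_+'$, it can be written as
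\[
g_L'(z)=\frac12\mathcal V_L'(z)+\int_{-L}^0\frac{\rho_L(u)\,du}{u-z},\qquad \rho_L(u)=\frac{\rho_0(u)}{\sqrt{1+u/L}},
\]
where $\mathcal V_L$ is a real polynomial. Let $\mathfrak m_L$ be the equilibrium measure of $[-L,0]$ in the field $\mathcal V_L$, with mass $\int\rho_L>0$. Define $G_L'$ by the same formula, with $\mathfrak m_L$ in place of $\rho_L\,du$. By \cite{DKM}, $(G_L')^2$ is rational, with at most simple poles at $-L$ and $0$. So $z(1+z/L)(G_L')^2$ is a polynomial of degree $2m$.

The boundary values of $g_L'$ on $(-L,0)$ are imaginary. Hence the weighted energy of a measure $\mathfrak m$ of the given mass differs by a constant from the logarithmic energy of $\mathfrak m-\rho_L$. Let $\mathfrak n$ be twice the negative part of $\rho_0$, minus a smooth bump of equal mass placed where $\rho_0$ exceeds it. Then $\rho_L+\mathfrak n\ge0$ for large $L$. So the energy of $\mathfrak m_L-\rho_L$, which equals $\frac1{2\pi}\int|G_L'-g_L'|^2d^2z$, is at most that of $\mathfrak n$.

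Along a subsequence, $G_L'$ therefore converges off $(-\infty,0]$ to a function $G'$, and the polynomials converge to $zG'^2$. By Fatou's lemma $G'-g'\in L^2(\mathbb C)$, which forces $G'-g'=\Boh(z^{-3/2})$. The boundary values converge too, and they are locally dominated by $C|z|^{-1/2}$. Fix $u_0$ far to the left, where $\Im G_+'>0$. The Euler-Lagrange conditions for $\mathfrak m_L$ pass to the limit. They give $\Im G_+'\ge0$ and $\Re\int_{u_0}^uG_+'\ge0$ for $u\le0$, with equality in the latter wherever $\Im G_+'(u)>0$. The branch points of $G'$ lie in $(-\infty,0]$. So $G'$ has the form \eqref{G} and is admissible.

\paragraph{Step 4: large $s$}
The energy of $\mathfrak n$ can be bounded locally uniformly in $\bs$. The same compactness argument, together with Step 2, shows that $zG'^2$ and $\Re G$ depend continuously on $\bs$. At $\bs=(1,0,0)$ we have $G'=2(z+1)^{2k+1/2}$. At nearby points, $\Re G>0$ on $[-\frac12,0]$, so the type is soft. Then $zG'^2$ vanishes at $0$, and its other zeros are close to $-1$. Thus $G'>0$ on $[0,\infty)$. By scaling, both properties hold for any $(x,t)$ once $s$ is large. By Fubini's theorem, for almost every $(x,t)$ the point $(s,x,t)$ lies in a phase for almost every $s$. This proves the first claim of Corollary \ref{cor:3}. \qed

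\begin{thebibliography}{99}
\bibitem{BBD} J. Baik, R. Buckingham and J. DiFranco, Asymptotics of Tracy-Widom distributions and the total integral of a Painlev\'e II function, Comm. Math. Phys. 280 (2008), 463--497.
\bibitem{BI} P. Bleher and A. Its, Asymptotics of the partition function of a random matrix model, Ann. Inst. Fourier 55 (2005), 1943--2000.
\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the multi-cut regime, arXiv:1303.1045.
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M. D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher-Hartwig singularities, arXiv:2111.08395.
\bibitem{CFU} C. Chester, B. Friedman and F. Ursell, An extension of the method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957), 599--611.
\bibitem{C10} T. Claeys, Asymptotics for a special solution to the second member of the Painlev\'e I hierarchy, J. Phys. A 43 (2010), 434012.
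\bibitem{C12} T. Claeys, Pole-free solutions of the first Painlev\'e hierarchy and non-generic critical behavior for the KdV equation, Phys. D 241 (2012), 2226--2236.
\bibitem{CGM} T. Claeys, T. Grava and K. T.-R. McLaughlin, Asymptotics for the partition function in two-cut random matrix models, Comm. Math. Phys. 339 (2015), 513--587.
\bibitem{CIK} T. Claeys, A. Its and I. Krasovsky, Higher-order analogues of the Tracy-Widom distribution and the Painlev\'e II hierarchy, Comm. Pure Appl. Math. 63 (2010), 362--412.
\bibitem{CV} T. Claeys and M. Vanlessen, Universality of a double scaling limit near singular edge points in random matrix models, Comm. Math. Phys. 273 (2007), 499--532.
\bibitem{DDL} D. Dai, J.-H. Du and C. Lu, Asymptotics of Hankel determinants for potentials with singular edge points, arXiv:2609.26412.
\bibitem{DL} D. Dai and W.-G. Long, Asymptotics and total integrals of the $\mathrm{P_I^2}$ tritronqu\'ee solution and its Hamiltonian, SIAM J. Math. Anal. 56 (2024), 5350--5371.
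\bibitem{DLXYZ} D. Dai, W.-G. Long, S.-X. Xu, L.-M. Yao and L. Zhang, The multiplicative constant in asymptotics of higher-order analogues of the Tracy-Widom distribution, arXiv:2501.12679.
\bibitem{David} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, Comm. Math. Phys. 278 (2008), 643--678.
\bibitem{DIZ} P. Deift, A. Its and X. Zhou, A Riemann-Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, Ann. Math. 146 (1997), 149--235.
\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, J. Approx. Theory 95 (1998), 388--475.
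\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, Comm. Pure Appl. Math. 52 (1999), 1335--1425.
\bibitem{Fay} J. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{FIKN} A. Fokas, A. Its, A. Kapaev and V. Novokshenov, Painlev\'e Transcendents: The Riemann-Hilbert Approach, Amer. Math. Soc., 2006.
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Phys. D 2 (1981), 306--352.
\bibitem{KK} A. Kitaev and D. Korotkin, On solutions of the Schlesinger equations in terms of $\Theta$-functions, Int. Math. Res. Not. 1998 (1998), 877--905.
\bibitem{KM} A. Kuijlaars and K. T.-R. McLaughlin, Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields, Comm. Pure Appl. Math. 53 (2000), 736--785.
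\bibitem{KMVV} A. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann-Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, Adv. Math. 188 (2004), 337--398.
\bibitem{TW} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994), 151--174.
\end{thebibliography}
\end{document}
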